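\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title[Nonvanishing limits of elliptic hypergeometric integrals]{Nonvanishing limits of multivariate elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fob}{\mathit{fob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}

\begin{abstract}
We study elliptic hypergeometric integrals in any number of variables, with parameters $u_ap^{\alpha_a}$, when $p=xq^v$ tends to $0$. We show that such an integral satisfies a linear $q$-difference equation in the nome $p$ with convergent coefficients. For every rational vector $\alpha$ this gives a complete asymptotic expansion, which is nonzero unless the integral itself vanishes. Its first and second order behavior are read off at a critical point of the first order behavior of the integrand. In particular the elliptic Selberg, Dixon and $A_n$ integrals, of any dimension and with any number of parameters, have nonzero rescaled limits in all rational directions. These limits satisfy $q$-difference equations with rational coefficients.
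\end{abstract}

\maketitle

\section{Introduction}
Spiridonov's elliptic beta integral \cite{Spi1} and its extensions to root systems \cite{Rtrafo} degenerate to basic hypergeometric functions as $p\to0$. The outcome depends on the direction in which the parameters move, that is, on the exponents in $t_a=u_ap^{\alpha_a}$. Rains \cite{Rlim} treated several directions. Van de Bult and Rains treated polytopes of directions for the univariate integral \cite{vdBR1}, and for the elliptic Selberg integral with its coupling parameter held fixed \cite{vdBR2}.

Outside these polytopes one has to rescale the integral and restrict $p$ to a geometric sequence $xq^v$. Van de Bult \cite{vdB} studied this systematically for one integration variable. His Theorem 7.1 rescales the integral by the largest size which the integrand attains along the contour, and gives the limit as a sum of series. These series can cancel, and the limit is then $0$. For the integral with six parameters he used the evaluation formula to find a value of $\zeta$ for which the integrand near $|z|=|p|^\zeta$ has the true size of the integral \cite[Section 12]{vdB}. This value can be a maximum, a minimum, or neither. He did not carry out this step for more parameters, and did not consider more variables.

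In this article we prove that a correct value of $\zeta$ always exists, and that it gives a nonzero limit. We allow any number of variables and parameters, and any rational direction. For the Selberg integral this includes the directions in which the coupling parameter depends on $p$. No evaluation formula is needed, poles may be multiple, and we obtain all terms of the asymptotic expansion. The precise statement is Theorem \ref{thmmain}.

The difficulty is that the contribution of the largest part of the integrand can cancel to all orders in $p$, so computing more terms does not help. We therefore do not estimate residues. We prove an exact linear recurrence between the integrals with nomes $p,q^sp,q^{2s}p,\ldots$, and determine its exponents by a calculation which is local in $\zeta$.

With no integration variables the recurrence comes from the identity $\Gamma(y;p,q)=\Gamma(y;pq,q)\Gamma(py;p,pq)$ of Felder and Varchenko \cite{FV}. Gadde \cite{Gad} proposed, on physical grounds, that $SL_3(\Z)$ relations of this kind extend to integrals. Garoufalidis \cite{Gar} used the local theory of $q$-difference equations in a similar way to study the degrees of $q$-holonomic sequences. Finite dimensionality of spaces of contiguous integrals, which we need in general, is known for type $BC_n$ \cite{RS,IN}. Other borrowed techniques are credited where they occur.

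Two things which \cite{vdB} achieves for six parameters are not achieved here. We give a finite list which contains the first order behavior of the integral, but no rule to select it from that list. We also prove that the limits satisfy $q$-difference equations with rational coefficients, but we do not write them as explicit series.

The next two sections contain notation and the class of integrals, and Section \ref{secmain} states the main theorem. Sections \ref{secint}--\ref{secshift} establish the recurrence. In Section \ref{secfac} we factor it, and in Section \ref{secexp} we determine its exponents. Section \ref{secproof} completes the proof. The final section treats the integrals on root systems, and the dependence on the direction.

\section{Notation}
Throughout $q$ is fixed, with $0<|q|<1$, and $0<|p|<1$. All parameters, including $p$ and $q$, come with a logarithm, so their rational powers are defined. We write $\mathcal Q$ for the group of products of a root of unity and a rational power of $q$. As usual
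\begin{gather*}
(y;q)=\prod_{i\geq0}(1-q^iy),\qquad (y;q)_k=\frac{(y;q)}{(q^ky;q)},\qquad (y;p,q)=\prod_{j\geq0}(p^jy;q),\\
\theta(y;q)=(y;q)(q/y;q),\qquad \Gamma(y)=\frac{(pq/y;p,q)}{(y;p,q)},
\end{gather*}
and several arguments or $\pm$ signs denote a product. We have
\begin{gather}
\Gamma(py)=\theta(y;q)\Gamma(y),\qquad \Gamma(qy)=\theta(y;p)\Gamma(y),\qquad \Gamma(y)\Gamma(pq/y)=1,\label{eqgamma}\\
\theta(q^ky;q)=(-y)^{-k}q^{-\binom k2}\theta(y;q),\qquad k\in\Z.\label{eqtheta}
\end{gather}
For $k<0$ the sum $\sum_{j=0}^{k-1}$ means $-\sum_{j=k}^{-1}$, and similarly for products. We define continuous functions $g_1,g_2$ on $\R$ by
\[
g_i(y)=\sum_{j=0}^{k-1}(y-k+j)^i,\qquad k\leq y\leq k+1,\quad k\in\Z.
\]
These are the functions $\binom y2-\binom{\{y\}}2$ and $g(y)-g(\{y\})$ of \cite{vdB}. They satisfy $g_2'=2g_1$, $g_2(y+1)-g_2(y)=y^2$ and $g_2(1-y)=-g_2(y)$. Unit vectors are denoted by $\bfe_j$, and we use multi-index notation for monomials.

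\section{The elliptic hypergeometric integrals}
Let $A$ be a finite set, and for $a\in A$ let $w_a\in\Z^n\setminus\{0\}$ and $\alpha_a\in\Q$. We consider the integrand
\[
I(z)=\prod_{a\in A}\Gamma(y_a),\qquad y_a=t_az^{w_a},\qquad t_a=u_ap^{\alpha_a}.
\]
By \eqref{eqgamma} this includes gamma functions in the denominator, and theta functions of either nome in the numerator. If all $|t_a|<1$, let $E$ be the integral of $I$ over the unit torus $\mathbb T$ for the normalized Haar measure. In general $E$ is the meromorphic continuation of this function of the $t_a$. Concretely, we replace each $t_a$ by $\tau t_a$ and continue from small $\tau$ to $\tau=1$; see Section \ref{secint}.

Choose a positive integer $s$ with all $s\alpha_a\in\Z$, and let $E_v$ be the value of $E$ at $p=xq^v$, for large $v\in s\Z$. The parameters $(\log u_a,\log x)$ range over a complex affine subspace $U$ of $\C^A\times\C$, which may be a single point. Let $\sigma$ be the substitution $p\to q^sp$, which fixes $u$ and $z$, and let $Q_j$ be the substitution $z_j\to qz_j$. A \emph{circuit} is a primitive vector $c\in\Z_{\geq0}^A$ with $\sum c_aw_a=0$ and with minimal nonempty support. There are finitely many circuits.

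\begin{definition}
The integral is \emph{balanced} if, for all parameters in $U$ and all $p$, the quotients
\[
R_j=I(z_1,\ldots,pz_j,\ldots,z_n)/I(z)
\]
are invariant under $Q_1,\ldots,Q_n$ and $\sigma$. It is \emph{nonresonant} if at some point of $U$
\begin{equation}\label{eqres}
u^cx^{c\cdot\alpha+j}\notin q^{\Z}\qquad\text{for all circuits $c$ and all integers $0\leq j\leq-c\cdot\alpha$.}
\end{equation}
\end{definition}

Nonresonance keeps the contour from being pinched, also after shifting the parameters by powers of $q$. Invariance of the $R_j$ under the $Q_i$ is the usual definition of an elliptic hypergeometric integral \cite{Spi2}. Put $H=\sum_aw_aw_a^T$. Since $R_j=\prod_a\prod_{k=0}^{w_{aj}-1}\theta(p^ky_a;q)$, equation \eqref{eqtheta} shows that this invariance is equivalent to
\begin{equation}\label{eqbal}
\sum_aw_{ai}w_{aj}w_{ak}=0,\qquad \prod_at_a^{w_{ai}w_{aj}}=(pq)^{H_{ij}/2}\qquad\text{for all }i,j,k.
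\end{equation}
The first equation with $k=i$ implies that $H_{ij}$ is even. For integrals on root systems, invariance under $\sigma$ is not an extra condition.

\begin{lemma}\label{lemweyl}
Suppose \eqref{eqbal} holds, and $I$ is invariant under a finite group $\mathcal W\subset GL_n(\Z)$ which fixes no nonzero vector. Then the $R_j$ are invariant under $\sigma^{|\mathcal W|}$. They are also invariant under the $|\mathcal W|$'th power of any shift $u_a\to q^{\lambda_a}u_a$, $\lambda\in\Z^A$, which preserves $U$.
\end{lemma}
\begin{proof}
Let $T$ be $\sigma$ or such a shift, and put $R_\mu=I(p^\mu z)/I(z)$ for $\mu\in\Z^n$. The quotient $r_\mu=TR_\mu/R_\mu$ is a monomial by \eqref{eqtheta}. It is invariant under the $Q_i$, so it does not depend on $z$. From $R_{\mu+\nu}(z)=R_\mu(p^\nu z)R_\nu(z)$ and the $Q_i$-invariance of $R_\mu$ we get $r_{\mu+\nu}=r_\mu r_\nu$. Moreover $r_{w\mu}=r_\mu$ for $w\in\mathcal W$. As $\sum_ww\mu=0$, we conclude that $r_\mu^{|\mathcal W|}=1$.
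\end{proof}

\section{The general form of the limits}\label{secmain}
In this section we state the main theorem. Put $\ell_a(\zeta)=\alpha_a+w_a\cdot\zeta$ for $\zeta\in\R^n$. By \cite[Theorem 5.1]{vdB}, away from its zeros and poles $I(p^\zeta z)$ has the size of $q^{-\frac12\fob(\zeta)v^2}\mathit{sob}(\zeta)^{-v}$, where the first and second order behavior are
\[
\fob(\zeta)=\sum_ag_2(\ell_a(\zeta)),\qquad \mathit{sob}(\zeta)=x^{\fob(\zeta)}\prod_a\bigl(u_az^{w_a}q^{-1/2}\bigr)^{g_1(\ell_a(\zeta))}.
\]

\begin{definition}
A pair $(\zeta,\beta)\in\Q^n\times\Q^A$ is \emph{critical} if $\sum_a\beta_aw_a=0$ and $\beta_a\leq g_1(\ell_a(\zeta))$ for all $a$, with equality whenever $\ell_a(\zeta)\notin\Z$.
\end{definition}

Thus $\zeta$ occurs in a critical pair if the gradient of $\fob$ is a nonnegative combination of those $w_a$ for which $\ell_a(\zeta)\in\Z$. Up to a power of $q$, the monomial $x^{\fob(\zeta)}u^\beta$ is what remains of $\mathit{sob}(\zeta)$ when $z$ is eliminated using $u_az^{w_a}=1$ for these $a$.

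For a balanced integral $\fob$ takes only finitely many values on critical pairs. Indeed, $R_j$ is a product of factors $\theta(u_ap^{\nu_0}z_1^{\nu_1}\cdots z_n^{\nu_n};q)^{\pm1}$, and its invariance forces $\sum\pm\nu\nu^T=0$. This gives $\fob(\zeta+\bfe_j)=\fob(\zeta)$. On each cell of the periodic arrangement $\ell_a(\zeta)\in\Z$ the function $\fob$ is a polynomial of degree at most $2$, so it has at most one stationary value there.

We call a subset of $U$ \emph{thin} if it is closed and contained in a countable union of proper analytic subsets. Its complement is open, dense and connected. Let $\Bbbk$ be the field of functions on $U$ generated over $\C$ by the rational powers of the $u_a$. Let $K$ be the field of Puiseux series in $p$ over $\Bbbk$ which, outside some thin set, have holomorphic coefficients and converge locally uniformly for small $p\neq0$.

Let $\mathcal S$ consist of the sequences $(\phi_v)_{v\in s\Z}$ such that each point outside some thin set has a neighborhood on which $\phi_v$ is defined and holomorphic for all large $v$. We identify sequences which agree in this same sense. Through $p=xq^v$ this is a vector space over $K$, on which $\sigma$ acts by $v\to v+s$.

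By a \emph{formal series} we mean $\Phi=\sum_\rho\Phi_\rho(v)p^\rho$, where $\rho$ runs over rationals which are bounded below and have a common denominator, and the $\Phi_\rho$ are polynomials of bounded degree whose coefficients are holomorphic outside one thin set. We write $\phi\sim\sum_iu^{-\beta_iv}\Phi_i$, with a finite sum, if the following holds near each point outside a thin set: for every $M$, all sufficiently long truncations approximate $\phi_v$ uniformly up to $O(|p|^M)$. We always require that $u^{\beta_i-\beta_j}$ is not a constant in $\mathcal Q$ for $i\neq j$. The $\Phi_i$ are then unique, because the numbers $(u^{-\beta_i}q^\rho)^s$ are distinct at a generic point.

\begin{theorem}\label{thmmain}
Consider a balanced nonresonant integral. After replacing $s$ by a suitable multiple, either $E_v$ vanishes identically on $U$ for all large $v\in s\Z$, or the following statements hold.
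\begin{enumerate}
\item There are $a_1,\ldots,a_r\in K$ such that $E_v+a_1(p)E_{v+s}+\cdots+a_r(p)E_{v+rs}=0$ in $\mathcal S$.
\item There are $F\in\Q$, a nonempty finite set of critical pairs $(\zeta_i,\beta_i)$ with $\fob(\zeta_i)=F$, and nonzero formal series $\Phi_i$, such that
\[
q^{\frac12Fv^2}x^{Fv}E_v\sim\sum_iu^{-\beta_iv}\Phi_i.
\]
\item Let $L_iv^{d_i}p^{\rho_i}$ be the leading term of $\Phi_i$, so $L_i$ vanishes on no open subset of $U$. Let $U_i\subset U$ be the open polyhedron on which $|u^{-\beta_i}q^{\rho_i}|>|u^{-\beta_j}q^{\rho_j}|$ for all $j\neq i$. Then
\begin{equation}\label{eqlimit}
\lim_{v\to\infty}v^{-d_i}p^{-\rho_i}q^{\frac12Fv^2}\bigl(x^Fu^{\beta_i}\bigr)^vE_v=L_i,
\end{equation}
locally uniformly on $U_i$ outside a thin set. If every monomial in the $u_a$ which is constant on $U$ lies in $\mathcal Q$, then the $U_i$ cover $U$ up to finitely many real hyperplanes.
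\item If $\lambda\in\Z^A$ and the shift $u\to q^\lambda u$ preserves $U$ and the $R_j$, then each $L_i$ satisfies a nontrivial equation $\sum_kb_k(u,x)L_i(q^{k\lambda}u,x)=0$ with rational functions $b_k$.
\end{enumerate}
\end{theorem}

In the proof we may multiply $I$ by \emph{trivial pairs} $\Gamma(u'z^w)\Gamma(pq/u'z^w)=1$ with generic constants $u'$. This preserves nonresonance: a new circuit either is a trivial pair, and has $c\cdot\alpha=1$, or $u^c$ depends on the new constants. A pair adds $2ww^T$ to $H$. As the entries of $H$ are even, pairs with $w=\bfe_i\pm\bfe_j$ and $w=\bfe_i$ make $H$ diagonal with positive diagonal entries. In Sections \ref{secint}--\ref{secexp} we assume this has been done. The pairs are removed again in Proposition \ref{propexp}.

\section{How to integrate}\label{secint}
In this section we construct a space of integrands which is preserved by $\sigma$ and the $Q_j$, and we extend the integral to it.

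Let $\bar\Bbbk$ be an algebraic closure of $\Bbbk$, and $\hat K$ the field of formal Puiseux series in $p$ over $\bar\Bbbk$. A \emph{box} $B\subset\R^n$ is a product of compact intervals, which may be points. Put $\nu_B(l)=\max_{\zeta\in B}(-l\cdot\zeta)$ and $|l|=\sum|l_j|$. Let $\hat\cO(B)$ be the ring of series $h=\sum_{l\in\Z^n}h_lz^l$, with $h_l\in\bar\Bbbk((p^{1/e}))$ for a common $e$, such that
\[
\ord h_l\geq\nu_B(l)+\epsilon|l|-C
\]
for some $\epsilon>0$ and $C$. Let $\cO(B)$ be the subring for which $h_l\in K$ and, for some $\epsilon>0$ and $C$, the following holds. Near each point outside a thin set there is a punctured disc in $p$ on which all $h_l$ converge and satisfy
\[
|h_l|\leq|p|^{\nu_B(l)+\epsilon|l|-C}.
\]
An extra factor $C_1^{1+|l|}$ in this bound can be absorbed by changing $\epsilon$, $C$ and the disc. Hence $\sigma$ and the $Q_j$ are automorphisms of both rings. If the monomial $Y$ is a multiple of $p^{\mu_0}z^w$, then $\theta(Y;p)\in\cO(B)$. If moreover $\mu_0+w\cdot\zeta>0$ on $B$, then $(Y;q)$ and $(Y;p,q)$ are units of $\cO(B)$.

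We define
\[
I_N=\prod_a\Gamma(q^{-N}y_a)=\frac{I}{\prod_a\prod_{i=1}^N\theta(q^{-i}y_a;p)},\qquad
\cM(B)=\bigcup_{N\geq1}I_N\cO(B),
\]
and $\hat\cM(B)=\cM(B)\otimes_{\cO(B)}\hat\cO(B)=\bigcup_NI_N\hat\cO(B)$. Up to a unit, $I_N$ is a finite product of factors $(q^{N+1}p^{j+1}/y_a;q)$ and $1/(q^{-N}p^jy_a;q)$. The operators $\sigma^{\pm1}$ and $Q_j^{\pm1}$ multiply these arguments by integer powers of $q$, so they preserve $\cM(B)$ and $\hat\cM(B)$.

\begin{lemma}\label{lemint}
For every sufficiently large box $B$ there is a $K$-linear map $\cM(B)\to\mathcal S$, $G\mapsto\langle G\rangle$, with
\[
\langle Q_jG\rangle=\langle G\rangle,\qquad\langle\sigma G\rangle=\sigma\langle G\rangle,\qquad\langle I(q^\lambda u)\rangle=E(q^\lambda u)\quad(\lambda\in\Z^A).
\]
Its values do not change if we enlarge $B$, or add trivial pairs which preserve nonresonance.
\end{lemma}
\begin{proof}
We use partial fractions; compare \cite[Section 10]{Rtrafo}. Call $S\subset A$ \emph{free} if it contains the support of no circuit. By Gordan's theorem there is then a point $\zeta_S$ with $\ell_a(\zeta_S)>0$ for all $a\in S$. Let $B$ contain $0$ and all $\zeta_S$, and let $\mathbb T_S$ be the torus $|z|=|p|^{\zeta_S}$. We work near a point of $U$ where \eqref{eqres} holds, which excludes only a thin set. Fix $N$, and let $p=xq^v$ with $v$ large.

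Put $\Delta_\tau=\prod_a(\tau q^{-N}y_a;p,q)$. Let $h_\tau$ be holomorphic for $0<|\tau|<2$ and $z$ in the region $|z|\in|p|^B$. Let $\delta_a$ be a finite product of factors of $(\tau q^{-N}y_a;p,q)$, including all those which vanish somewhere in this range, and put $\delta^S=\prod_{a\notin S}\delta_a$. Regard these as Laurent polynomials in $\tau,p,t,z$. At a common zero of the $\delta^S$ with $S$ free, the set $\{a:\delta_a=0\}$ is not free. So one of finitely many expressions
\[
1-\tau^{|c|}q^ip^jt^c,\qquad c\text{ a circuit},\quad j\geq0,\quad i\geq-N|c|,
\]
vanishes there. By the Nullstellensatz some product $D$ of these expressions equals $\sum_S\pi_S\delta^S$, with Laurent polynomials $\pi_S$. For small $\tau$ we can shift contours, and obtain
\begin{equation}\label{eqcont}
\int_{\mathbb T}\frac{h_\tau}{\Delta_\tau}=\frac1D\sum_{S\text{ free}}\int_{\mathbb T_S}\frac{h_\tau\pi_S\delta^S}{\Delta_\tau}.
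\end{equation}
For $a\in S$ we have $|2q^{-N}y_a|<1$ on $\mathbb T_S$. So the integrals on the right are holomorphic for $0<|\tau|<2$, and in the parameters. Moreover $D\neq0$ at $\tau=1$: for $j+c\cdot\alpha>0$ because $v$ is large, and otherwise by \eqref{eqres}. Thus the left hand side continues to $\tau=1$, and its value there depends only on $h_1$.

Each $G\in\cM(B)$ is of the form $h_1/\Delta_1$ for some $N$, and we let $\langle G\rangle$ be this value. Increasing $N$ or adding pairs multiplies $\Delta_\tau$ by a holomorphic function. We can multiply $h_\tau$ by the same function, so the value does not change. Finally, the image of $h_\tau/\Delta_\tau$ under $Q_j$, under $\sigma$, or under $u\to q^\lambda u$ is of the same form with a larger $N$. The three identities therefore follow from the case of small $\tau$, where they are clear.
\end{proof}

If $h_\tau$ is holomorphic on all of $(\C^*)^n$, then \eqref{eqcont} applies to arbitrary $t$ and $p$, with the tori $\mathbb T_S$ taken far enough out. This shows that $E$ is meromorphic.

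\section{The periodic integrands}\label{secper}
In this section we show that the integrals of $I$ against $p$-elliptic functions span a finite dimensional space. Define
\[
P_jG=G(z_1,\ldots,pz_j,\ldots,z_n)/R_j.
\]
Then $P_jI=I$ and the $P_j$ commute. Since the integral is balanced,
\begin{equation}\label{eqheis}
P_jQ_i=Q_iP_j,\qquad\sigma P_j=P_jQ_j^s\sigma.
\end{equation}
Fix a large $\varrho$. For $J\subset\{1,\ldots,n\}$ let $B_J$ be the box whose $j$'th side is $[-\varrho,\varrho]$ if $j\in J$, and $[-\varrho,\varrho+1]$ otherwise. For $j\notin J$ the operator $P_j-1$ maps $I_N\cO(B_J)$ to $I_N\cO(B_{J\cup\{j\}})$. Let $V_N\subset I_N\cO(B_\emptyset)$ be the common kernel of the $P_j-1$, and put $V=\bigcup V_N$. Below $\xi_j$ and $\eta_j$ are anticommuting symbols, and $\xi_J$, $\eta_J$ their ordered products.

\begin{lemma}\label{lemkoszul}
The complex $\bigoplus_JI_N\cO(B_J)\xi_J$ with differential $\sum_j(P_j-1)\xi_j$ has cohomology $V_N$ in degree $0$ and no other cohomology. The space $V_N$ does not depend on $\varrho$, and $\dim_KV_N=N^n\det H$. The same holds for $\hat\cO$, with $V_N\otimes_K\hat K$ in place of $V_N$.
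\end{lemma}
\begin{proof}
Put $M_j=NH_{jj}$. As $H$ is diagonal, the quasiperiodicity of $\theta(\,\cdot\,;p)$ gives
\[
P_j(I_Nz^l)=c_jp^{l_j+\gamma_j}z_j^{M_j}I_Nz^l,
\]
where $\gamma_j\in\Q$ and $c_j$ is a constant times a monomial in $u$. Expand $h=\sum h_iz_1^i$ and $f=\sum f_iz_1^i$ in the first variable only. The equation $(P_1-1)(I_Nh)=I_Nf$ becomes
\[
h_{i+M_1}=c_1p^{i+\gamma_1}h_i-f_{i+M_1}\quad(i\geq0),\qquad
h_i=c_1^{-1}p^{|i|-\gamma_1}(h_{i+M_1}+f_{i+M_1})\quad(i<0).
\]
It has a unique solution with prescribed $h_0,\ldots,h_{M_1-1}$. Suppose that $|f_i|\leq|p|^{(\varrho+\epsilon)|i|-C}$, and that the prescribed terms satisfy the same bound. For large $|i|$ the factor $p^{|i|}$ makes the contribution of the preceding $h$-term negligible. So by induction there is a $C'$ such that, for small $p$,
\[
|h_i|\leq|p|^{(\varrho+\epsilon)i-C'}\quad(i\geq0),\qquad|h_i|\leq|p|^{(\varrho+1+\epsilon)|i|-C'}\quad(i<0).
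\]
These are the bounds belonging to $[-\varrho,\varrho+1]$. The recursion does not involve $z_2,\ldots,z_n$, so it preserves the bounds in those variables.

Hence $P_1-1$ is surjective. Its kernel is a sum of $M_1$ copies of the ring in $n-1$ variables, on each of which $P_2,\ldots,P_n$ act by the same formulas. The result follows by induction on $n$, and the basis of $V_N$ so obtained does not depend on $\varrho$. For $\hat\cO$ we use orders instead of absolute values, and find the same basis.
\end{proof}

\begin{proposition}\label{propfinite}
The space $W=\langle V\rangle\subset\mathcal S$ is finite dimensional over $K$.
\end{proposition}
\begin{proof}
The proof is a dimension count modeled on Bernstein's inequality \cite{Ber}. Take generic constants $u_0',\ldots,u_n'$ and put $Z_j=u_j'z_j$. Let $V'_N$ be defined like $V_N$, after adding the trivial pairs $\Gamma(y)\Gamma(pq/y)$ with $y=Z_j^2$. We integrate in the still larger space obtained by also adding the pairs with $y=u_0'Z_j$ and $y=u_0'/Z_j$. A pair contributes $1/\prod_{i=-N}^{N-1}\theta(q^iy;p)$ to $I_N$, and $H$ remains diagonal.

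Nonresonance is preserved. A circuit containing two new factors with the same $j$ consists of these two only, and then either it is a trivial pair or $u^c$ depends on $u_0'$. For every other new circuit, $u^c$ depends on some $u_j'$ with $j\geq1$.

In one variable $Z$, consider the $K$-span of the $N+1$ independent $p$-elliptic functions
\[
\frac{\theta(Z^{\pm1};p)^k\,\theta(-Z^{\pm1};p)^{N-k}}{\prod_{i=1}^N\theta(u_0'q^iZ^{\pm1};p)},\qquad0\leq k\leq N.
\]
For $f$ in this span and a generic constant $Y$, Lagrange interpolation for symmetric theta functions gives $f(Y)=\sum_{k=0}^Nf(q^kZ)\Lambda_k(Z)$, where
\[
\Lambda_k(Z)=\prod_{i=1}^N\frac{\theta(u_0'q^{i+k}Z,u_0'q^{i-k}/Z;p)}{\theta(u_0'q^iY^{\pm1};p)}
\prod_{\substack{0\leq i\leq N\\ i\neq k}}\frac{\theta(q^iZY^{\pm1};p)}{\theta(q^{i+k}Z^2,q^{i-k};p)}.
\]
The function $\Lambda_k$ is $p$-elliptic in $Z$. Let $\mathcal F$ be the tensor product of these spans in $Z_1,\ldots,Z_n$. For $f\in\mathcal F$ we get $f(Y)=\sum_k(Q^kf)\Lambda_k$, where now $k\in\{0,\ldots,N\}^n$ and $\Lambda_k=\prod_j\Lambda_{k_j}(Z_j)$.

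Suppose $G_1,\ldots,G_r\in V$ have independent integrals, and take $N$ with all $G_i\in V_N$. Choose $K$-linear forms $\varphi_j$ on $\mathcal S$ with $\varphi_j\langle G_i\rangle=\delta_{ij}$. We have $\Lambda_kG_i\in V'_{2N}$, and each $Q_j^{-1}$ increases the index by a bounded amount. So $Q^{-k}(\Lambda_kG_i)\in V'_{CN}$, where $C$ depends only on the $w_a$. Consider the linear map
\[
\mathcal F^r\to(V'_{CN})^*,\qquad(f_j)\mapsto\Bigl(G\mapsto\sum_j\varphi_j\langle f_jG\rangle\Bigr).
\]
If $(f_j)$ lies in its kernel, then for all generic $Y$
\[
f_i(Y)=\sum_j\varphi_j\langle f_j(Y)G_i\rangle=\sum_{k,j}\varphi_j\langle(Q^kf_j)\Lambda_kG_i\rangle
=\sum_{k,j}\varphi_j\langle f_j\,Q^{-k}(\Lambda_kG_i)\rangle=0.
\]
Thus the map is injective, and $r(N+1)^n\leq\dim V'_{CN}$. By Lemma \ref{lemkoszul} this bounds $r$ independently of $N$.
\end{proof}

\section{How to shift the nome}\label{secshift}
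The operator $\sigma$ does not preserve $V$, because it changes the period from $p$ to $q^sp$. By \eqref{eqheis} the two notions of periodicity differ only by $q$-shifts, which do not affect the integral. In this section we use this to show that $\sigma$ does preserve $W$.

Consider the complex
\[
\Omega=\bigoplus_{J,J'}\cM(B_J)\,\xi_J\eta_{J'},\qquad\partial=\sum_j\bigl((P_j-1)\xi_j+(Q_j-1)\eta_j\bigr),
\]
and its formal version $\hat\Omega$. By Lemma \ref{lemkoszul} the inclusion of $\bigoplus V\eta_{J'}$ in $\Omega$ is a quasi-isomorphism, and likewise in the formal case. Therefore
\begin{equation}\label{eqH}
H^n(\Omega)=V\Big/\sum_j(Q_j-1)V,\qquad H^n(\hat\Omega)=H^n(\Omega)\otimes_K\hat K.
\end{equation}
Applying $\langle\,\cdot\,\rangle$ to the coefficient of $\eta_1\cdots\eta_n$ kills coboundaries. This defines a map $H^n(\Omega)\to\mathcal S$, whose image is $W$ by \eqref{eqH}.

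Let $\Psi$ be the automorphism of $\Omega$ given by the substitution
\[
\eta_j\mapsto\eta_j-P_j(1+Q_j+\cdots+Q_j^{s-1})\xi_j.
\]
It is well defined because the $P_j$ and $Q_i$ commute, and $P_j$ occurs only together with $\xi_j$. By \eqref{eqheis} we have $\sigma\partial=\partial'\sigma$, where $\partial'=\sum_j((P_jQ_j^s-1)\xi_j+(Q_j-1)\eta_j)$. The substitution turns $\partial'$ into $\partial$, that is, $\Psi\partial'=\partial\Psi$. Hence
\[
\Sigma=\Psi\sigma
\]
commutes with $\partial$, both on $\Omega$ and on $\hat\Omega$. It equals $\sigma$ up to terms which raise the degree in the $\xi_j$.

\begin{proposition}\label{propshift}
The surjection $H^n(\Omega)\to W$ intertwines $\Sigma$ and $\sigma$. In particular $\sigma W=W$.
\end{proposition}
\begin{proof}
On the coefficient of $\eta_1\cdots\eta_n$ the map $\Sigma$ acts as $\sigma$, so the first statement follows from Lemma \ref{lemint}. Thus $\sigma W\subset W$. Equality holds because $\sigma$ is injective and semilinear, and $W$ is finite dimensional.
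\end{proof}

\section{Factoring the recurrence}\label{secfac}
A \emph{difference module} is a finite dimensional vector space over $K$ or $\hat K$ with a bijective semilinear action of $\sigma$. The following lemma is due to Adams \cite{Ada} and Birkhoff and Guenther \cite{BG}; see \cite{Sau} for a modern account. We include the proof since we need it with parameters.

If $\phi\neq0$ generates a submodule of dimension $r$, then it is annihilated by a unique operator $\mathcal L=1+a_1\sigma+\cdots+a_r\sigma^r$. Put $f(\phi)=\max_{j\geq1}(-\ord a_j)/j$.

\begin{lemma}\label{lemadams}
In this situation, over $\hat K$, there are $\chi=cp^{f(\phi)}$ with $c\in\bar\Bbbk^*$, and $h\in\hat K^*$, such that $\phi'=(\chi^{-1}\sigma-1)(\phi/h)$ generates a submodule of dimension $r-1$. If $r>1$, then $f(\phi')\leq f(\phi)$. If all $a_j\in K$ and $c\in\Bbbk$, then $h\in K$.
\end{lemma}
\begin{proof}
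Substituting $p^{f(\phi)}\sigma$ for $\sigma$ turns $\mathcal L$ into an operator $\sum_{j}\sum_{i\geq0}a_{ji}p^{i/e}\sigma^j$. The polynomial $\Pi(y)=\sum_ja_{j0}y^j$ is nonconstant, and $\Pi(0)=1$. Choose a root $c$ such that no $cq^{si/e}$ with $i\geq1$ is a root. Define $h=\sum_{i\geq0}h_ip^{i/e}$ by $h_0=1$ and
\[
\Pi(cq^{si/e})h_i=-\sum_{k<i}\sum_ja_{j,i-k}(cq^{sk/e})^jh_k.
\]
Let $\tilde{\mathcal L}$ be obtained from $\mathcal L$ by substituting $\chi\sigma$ for $\sigma$. It annihilates $h$, so $\tilde{\mathcal L}\circ h=\tilde{\mathcal L}'\circ(\sigma-1)$. The coefficients of $\tilde{\mathcal L}'$ have order at least $0$, and that of $\sigma^0$ is $-h$. Undoing the substitution gives an operator of order $r-1$ which annihilates $\phi'$. The shifts of $\phi'$ together with $\phi$ span the module generated by $\phi$, so this order is minimal. The bound on $f(\phi')$ follows from the orders of the coefficients.

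In the last case the $\Pi(cq^{si/e})$, $i\geq1$, are nonzero elements of $\Bbbk$ which tend to $1$. Outside a thin set they are locally bounded away from $0$. We obtain $|h_i|\leq\sum_{k<i}C^{i-k}|h_k|$ locally uniformly, so $h$ converges.
\end{proof}

We say that $\chi=cp^f$ is an \emph{exponent} of a difference module over $\hat K$ if some subquotient is spanned by an element $\phi\neq0$ with $\sigma\phi=\chi\phi$.

\begin{corollary}\label{corexp}
If $\chi^{-1}\sigma-1$ is surjective on a difference module over $\hat K$, then $\chi$ is not an exponent of it.
\end{corollary}
\begin{proof}
By the lemma every module has a filtration whose quotients are of dimension one, with $\sigma\phi=c'p^{f'}\phi$. On such a quotient $\chi^{-1}\sigma-1$ is bijective, unless $f'=f$ and $c'/c\in q^\Q$. In that case its kernel and cokernel have dimension one over $\bar\Bbbk$. So the operator has index $0$ on every module. If it is surjective, then it is injective, hence bijective on all submodules, and hence surjective on all subquotients.
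\end{proof}

\section{The values of $\zeta$ which determine the exponents}\label{secexp}
In this section we show that all exponents come from critical pairs. Any $\chi=cp^f$ can be written as
\begin{equation}\label{eqchi}
\chi=p^{-sF}q^{-\frac12s^2F}\varsigma^{-1},\qquad F\in\Q,\quad\varsigma\in\bar\Bbbk^*.
\end{equation}
This is the factor by which $\sigma$ multiplies the sequence $q^{-\frac12Fv^2}x^{-Fv}\varsigma^{-v/s}$. We call $\chi$ \emph{critical} if $F=\fob(\zeta)$ and $\varsigma\in\mathcal Qu^{s\beta}$ for some critical pair $(\zeta,\beta)$.

Fix $\chi$. For $\gamma$ in the group $\mathcal G=s\Z\oplus\Z^n$ put
\[
T^\gamma=(\chi^{-1}\sigma)^{\gamma_0/s}Q_1^{\gamma_1}\cdots Q_n^{\gamma_n}.
\]
We will show that the homology $H_*(\mathcal G,\hat\cM(B))$ vanishes if $\chi$ is not critical. It is computed by the Koszul complex of $\chi^{-1}\sigma-1$ and the $Q_j-1$. We begin with the case in which $B$ is a point $\zeta\in\R^n$, not necessarily rational.

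Write $X^\mu=p^{\mu_0}z_1^{\mu_1}\cdots z_n^{\mu_n}$ for $\mu$ in the lattice $\Lambda=\frac1e\Z\oplus\Z^n$, where $e$ is sufficiently divisible. Put $\omega=(1,\zeta)$ and $\val X^\mu=\mu\cdot\omega$. Let $\cD_0$ be the $\bar\Bbbk$-algebra with basis $X^\mu T^\gamma$ and relations $T^\gamma X^\mu=q^{\mu\cdot\gamma}X^\mu T^\gamma$. Let $\mathcal R$ be the localization of $\bar\Bbbk[\mathcal G]$ at all elements which vanish at none of the points $T^\gamma=q^{\mu\cdot\gamma}$, $\mu\in\Q^{n+1}$. Then $\cD=\bigoplus_\mu\mathcal RX^\mu$ is an Ore localization of $\cD_0$, and so it is flat over $\cD_0$. The valuation of an element of $\cD$ or $\cD^r$ is the least valuation of its monomials, and $\cD_{>0}$ consists of the elements of positive valuation.

The ring $\hat\cO=\hat\cO(\{\zeta\})$ is a right $\cD$-module. Here $X^\mu$ acts by multiplication, and $T^\gamma$ multiplies each monomial $X^\mu$ by $q^{-\mu\cdot\gamma}$. The next lemma adapts a criterion of Bieri and Renz \cite{BR}. Its first step is the homogenization argument from the theory of Gr\"obner bases; see \cite{SST}.

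\begin{lemma}\label{lemtor}
If an element $m$ of a left $\cD$-module satisfies $m\in\cD_{>0}m$, then $\Tor_i^{\cD}(\hat\cO,\cD m)=0$ for all $i\geq0$.
\end{lemma}
\begin{proof}
We claim that every submodule of $\cD^r$ contains finitely many $f_i$ of valuation $0$, such that each of its elements $f$ equals $\sum d_if_i$ with $\val d_i\geq\val f$.

Choose a basis of $\Lambda$, so that we can speak of polynomials in $X$ and their degrees. Order the terms $X^\mu\bfe_j$ by valuation, then lexicographically in $\mu$, and then by $j$. Suppose $f$ in the submodule is a polynomial of degree at most $k$, with smallest term $bX^\mu\bfe_j$, $b\in\mathcal R$. To $(f,k)$ we attach $bX^\mu Y^{k-\deg X^\mu}\bfe_j$, where $Y$ is a new central variable. The skew polynomial ring $\mathcal R[X,Y]$ is Noetherian. So all these elements lie in the module generated by those attached to finitely many pairs $(f_i,k_i)$. This means that the smallest term of $f$ can be cancelled by an $\mathcal R$-combination of polynomials $X^{\nu}f_i$ of degree at most $k$, each of which has smallest term a multiple of $X^\mu\bfe_j$. There are finitely many terms of degree at most $k$, so repeating this reduces $f$ to $0$. After multiplying $f$ and the $f_i$ by suitable monomials, the claim follows.

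The claim gives a resolution $\cdots\to\cD^{r_1}\to\cD\to\cD m$ in which the differentials do not lower the valuation, and every cycle of positive valuation is the boundary of an element of positive valuation. Write $m=dm$ with $d\in\cD_{>0}$. By induction the map $1\mapsto d$ extends to an endomorphism $\mathcal K$ of the resolution, all of whose matrix entries have positive valuation. It lifts the identity of $\cD m$, so $1-\mathcal K$ is homotopic to $0$.

In each degree $\mathcal K$ involves finitely many monomials $X^\mu$, and these satisfy $\mu\cdot\omega\geq\epsilon(1+|\mu|)$ for some $\epsilon>0$. Hence $\sum_k\mathcal K^k$ converges on $\hat\cO^{r_i}$. Thus $1-\mathcal K$ is an automorphism of the complex $\hat\cO^{r_\bullet}$ which is homotopic to $0$, and this complex is exact.
\end{proof}

\begin{lemma}\label{lemlocal}
If $\chi$ is not critical, then $H_*(\mathcal G,\hat\cM(\{\zeta\}))=0$ for all $\zeta\in\R^n$.
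\end{lemma}
\begin{proof}
Put $n_a=\lfloor\ell_a(\zeta)\rfloor$, $\mu_a=(\alpha_a-n_a,w_a)$ and $Y_a=u_aX^{\mu_a}=p^{-n_a}y_a$. Let $A_\zeta=\{a:\ell_a(\zeta)\in\Z\}$. By \eqref{eqgamma} and \eqref{eqtheta}, $I_N$ is a unit times
\[
m_N=\prod_{a\in A}\prod_{j=0}^{n_a-1}\theta(p^jY_a;q)\prod_{a\in A_\zeta}\frac1{(q^{-N}Y_a;q)}.
\]
Using \eqref{eqtheta} again we find
\begin{equation}\label{eqTm}
T^\gamma m_N=c_\gamma X^{-\Xi\gamma}\prod_{a\in A_\zeta}(q^{-N}Y_a;q)_{\mu_a\cdot\gamma}\;m_N,
\end{equation}
where
\[
\Xi=\sum_a\sum_{j=0}^{n_a-1}(\mu_a+j\bfe_0)(\mu_a+j\bfe_0)^T-F\bfe_0\bfe_0^T,\qquad
c_\gamma\in\mathcal Q\,\varsigma^{\gamma_0/s}\prod_a\prod_{j=0}^{n_a-1}u_a^{-(\mu_a+j\bfe_0)\cdot\gamma}.
\]
So $M=\bigcup_N\bar\Bbbk[\Lambda]m_N=\bigcup_N\cD_0m_N$ is a $\cD_0$-module which is flat over $\bar\Bbbk[\Lambda]$, and $\hat\cM(\{\zeta\})=\hat\cO\otimes_{\bar\Bbbk[\Lambda]}M$. Tensoring a free $\cD_0$-resolution of $M$ with $\hat\cO$ over $\bar\Bbbk[\Lambda]$ gives a resolution of $\hat\cM(\{\zeta\})$ by induced $\mathcal G$-modules. The homology we want is therefore $\Tor^{\cD_0}_*(\hat\cO,M)$. As $\Tor$ commutes with direct limits and $\cD$ is flat over $\cD_0$, by Lemma \ref{lemtor} it suffices to prove $m_N\in\cD_{>0}m_N$ in $\cD\otimes_{\cD_0}M$, for each $N$.

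Let $\pi_\gamma$ be the product of those factors $(q^{-N}Y_a;q)_{\mu_a\cdot\gamma}$ in \eqref{eqTm} which have $\mu_a\cdot\gamma>0$. It lies in the Laurent polynomial ring $\cO_0$ spanned by the monomials of valuation $0$. The reciprocals of the other factors lie in $\cO_0$ as well. So \eqref{eqTm} shows that $\pi_\gamma m_N\in\cD_{>0}m_N$ whenever $\gamma\cdot\Xi\omega>0$. Let $\mathfrak a\subset\cO_0$ be the ideal generated by these $\pi_\gamma$. Then $\mathfrak am_N\subset\cD_{>0}m_N$, and we may assume that $\mathfrak a$ is not the unit ideal.

To a zero of $\mathfrak a$ we attach the set $S$ of those $a\in A_\zeta$ for which $Y_a\in q^\Z$ at that zero. If $\mu_a\cdot\gamma\leq0$ for all $a\in S$, then $\pi_\gamma$ does not vanish there, so $\gamma\cdot\Xi\omega\leq0$. By Farkas' lemma $\Xi\omega$ lies in the cone spanned by the $\mu_a$ with $a\in S$.

Now consider the following conditions on $\omega'=(1,\zeta')$: that $n_a\leq\ell_a(\zeta')\leq n_a+1$ for all $a$, that $\ell_a(\zeta')=n_a$ for $a\in A_\zeta$, and that $\Xi\omega'$ lies in each of the finitely many cones just found. They define a rational polyhedron containing $\zeta$. Choose a rational point $\zeta'$ in it. For each $S$ write $\Xi\omega'=\sum_a\kappa_a\mu_a$, with rational $\kappa_a\geq0$ which vanish outside $S$. The inner product of this equation with $\omega'$, and its last $n$ coordinates, give
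\[
\fob(\zeta')=F,\qquad\sum_ag_1(\ell_a(\zeta'))w_a=\sum_a\kappa_aw_a.
\]
Thus $\zeta'$ and $\beta_a=g_1(\ell_a(\zeta'))-\kappa_a$ form a critical pair.

Take $\gamma=\gamma_0\omega'\in\mathcal G$, with $\gamma_0>0$ such that all $\gamma_0\kappa_a$ are integers, and put $Z=c_\gamma X^{-\Xi\gamma}\in\cO_0$. Since $\mu_a\cdot\gamma=0$ for $a\in A_\zeta$, we have $T^\gamma m_N=Zm_N$, and $T^\gamma$ commutes with $Z$. At a zero of $\mathfrak a$ with set $S$, the value of $Z$ lies in
\[
q^\Z c_\gamma\prod_au_a^{\gamma_0\kappa_a}\subset\mathcal Q\,\bigl(\varsigma u^{-s\beta}\bigr)^{\gamma_0/s}.
\]
This set does not meet $q^\Q$, as $\chi$ is not critical. The values of $Z$ on the zero set of $\mathfrak a$ form a countable constructible subset of $\bar\Bbbk$, so there are finitely many. By the Nullstellensatz there is a polynomial $b$ without roots in $q^\Q$ such that $b(Z)\in\mathfrak a$. Then
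\[
b(T^\gamma)m_N=b(Z)m_N\in\cD_{>0}m_N,
\]
and $b(T^\gamma)$ is a unit of $\mathcal R$.
\end{proof}

Let $W_E\subset W$ be the submodule generated by the sequence $E$. It does not depend on the trivial pairs we added.

\begin{proposition}\label{propexp}
Every exponent of $W_E\otimes_K\hat K$ is critical for the original integrand, without the trivial pairs.
\end{proposition}
\begin{proof}
Suppose first that $\chi$ is not critical for the enlarged integrand. We show that $H_*(\mathcal G,\hat\cM(B))=0$ for every box $B$, by induction on $\dim B$. Points are covered by Lemma \ref{lemlocal}. If a hyperplane $\zeta_j=\text{const}$ cuts $B$ into boxes $B^+$ and $B^-$ with intersection $B^0$, then
\[
0\to\hat\cM(B)\to\hat\cM(B^+)\oplus\hat\cM(B^-)\to\hat\cM(B^0)\to0
\]
is exact. Indeed $\nu_B=\max(\nu_{B^+},\nu_{B^-})$, and a series on $B^0$ can be split according to the sign of $l_j$. By induction $B^0$ has no homology, so a nonzero class on $B$ stays nonzero on $B^+$ or on $B^-$. Repeated bisection gives nested boxes, shrinking to a point $\zeta$, on all of which the class is nonzero. Because of the term $\epsilon|l|$ in the definition of $\hat\cO$, the union of their modules is $\hat\cM(\{\zeta\})$. Homology commutes with direct limits, so this contradicts Lemma \ref{lemlocal}.

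It follows that $\chi^{-1}\sigma-1$ is a quasi-isomorphism of the Koszul complex of the $Q_j-1$ on each $\hat\cM(B_J)$. These complexes form the graded pieces of $\hat\Omega$, filtered by the degree in the $\xi_j$. Hence $\chi^{-1}\Sigma-1$ is bijective on $H^n(\hat\Omega)$. By \eqref{eqH} and Proposition \ref{propshift}, $\chi^{-1}\sigma-1$ is surjective on $W\otimes\hat K$. By Corollary \ref{corexp}, $\chi$ is not an exponent.

Now let $\chi$ be an exponent of $W_E\otimes\hat K$. We have shown that it is critical for the enlarged integrand, for every generic choice of the constants $u'$. Choose them multiplicatively independent modulo the countable group generated by $\mathcal Q$, $\varsigma$ and the original $u_a$. The relation $\varsigma\in\mathcal Qu^{s\beta}$ then forces the two members of each trivial pair to have the same $\beta_a$. So the pair contributes $0$ to $\sum\beta_aw_a$, and a power of $q$ to $u^\beta$. It contributes $g_2(y)+g_2(1-y)=0$ to $\fob$. Thus the pairs can be omitted.
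\end{proof}

\section{How to take the limits}\label{secproof}
We can now solve the recurrence asymptotically.

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Propositions \ref{propfinite} and \ref{propshift}, $W_E$ is a difference module over $K$. Apply Lemma \ref{lemadams} to $E$. The resulting $\chi$ is an exponent, so it is critical by Proposition \ref{propexp}. In particular $c\in\Bbbk$, so $h\in K$, and we can repeat the argument with $\phi'\in W_E$. This gives a basis $\phi_1,\ldots,\phi_r$ of $W_E$ with
\begin{equation}\label{eqtri}
\sigma\phi_i\in\chi_i\phi_i+\sum_{j<i}K\phi_j.
\end{equation}
Here $\chi_i$ is given by \eqref{eqchi}, with $F_i=\fob(\zeta_i)$ and $\varsigma_i\in\mathcal Qu^{s\beta_i}$ for critical pairs $(\zeta_i,\beta_i)$, and $F_1\geq\cdots\geq F_r$. Whenever $u^{\beta_i-\beta_j}\in\mathcal Q$ and $F_i=F_j$, we take the same pair for $i$ and $j$.

If we replace $s$ by a multiple, the new module generated by $E$ is a subquotient of the old one. It inherits a basis as in \eqref{eqtri}, with some of the same $F_i$ and the corresponding powers of the $\varsigma_i$. So we may assume that $\varsigma_i\in q^\Q u^{s\beta_i}$. If now $W_E=0$, then $E_v$ vanishes on an open subset of $U$ for all large $v$, and hence identically. Otherwise the minimal operator of $E$ gives (1).

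Put $F=F_1$ and $\tilde\phi_i=q^{\frac12Fv^2}x^{Fv}\phi_i$. We show by induction that $\tilde\phi_i$ has an expansion $\sum_ju^{-\beta_jv}\Phi_j$, involving only pairs with $F_j=F$. By \eqref{eqtri} we have
\[
\sigma\tilde\phi_i=\varsigma_i^{-1}(p^sq^{\frac12s^2})^{F-F_i}\tilde\phi_i+\psi,
\]
where $\psi$ has such an expansion.

If $F_i<F$, iteration gives a formal solution of this equation. The difference $\delta$ between $\tilde\phi_i$ and a long truncation satisfies $\delta_{v+s}=o(1)\delta_v+O(|p|^M)$. Hence $\delta=O(|p|^M)$.

If $F_i=F$, consider a term $v^dY^{v/s}$ of $\psi$, where $Y=u^{-s\beta_j}q^{s\rho}$. It has a particular solution equal to $Y^{v/s}$ times a polynomial in $v$. This polynomial has degree $d+1$ if $Y\varsigma_i=1$ identically. Otherwise it has degree $d$ and poles along $Y\varsigma_i=1$, and these poles together form a thin set. After subtracting enough particular solutions, the remainder satisfies $\delta_{v+s}=\varsigma_i^{-1}\delta_v+O(|p|^M)$. For large $M$ the sequence $\varsigma_i^{v/s}\delta_v$ then converges locally uniformly to a holomorphic function $L$, and $\delta_v=L\varsigma_i^{-v/s}+O(|p|^M)$. Since $q^{\rho v}=x^{-\rho}p^\rho$, this completes the induction.

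So every element of $W_E$ has an expansion after rescaling. If the expansion of $E$ were zero, the same would hold for all $\sigma^kE$, and thus for all of $W_E$. But $\tilde\phi_1$ is exactly a nonzero function times $\varsigma_1^{-v/s}$. This proves (2), after discarding the $\Phi_j$ which are zero.

The limit in (3) follows by taking the dominant term. The function $L_i$ vanishes on no open set because the complement of a thin set is connected. Under the extra assumption in (3), $u^{\beta_i-\beta_j}$ is not constant for $i\neq j$, so two leading terms have equal size only on a real hyperplane.

For (4), observe that $I(q^{k\lambda}u)\in V$ for all $k$. By Proposition \ref{propfinite} there is a nontrivial relation $\sum_ka_k(p)E(q^{k\lambda}u)=0$ over $K$. The shift multiplies $u^{-\beta_iv}$ by $(x/p)^{k\lambda\cdot\beta_i}$. By uniqueness of expansions,
\[
\sum_ka_k(p)(x/p)^{k\lambda\cdot\beta_i}\,\Phi_i(q^{k\lambda}u)=0.
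\]
Taking the lowest power of $p$ occurring in these terms, and then the coefficient of $v^{d_i}$, gives a nontrivial equation for $L_i$ over $\C(u^{1/e},x^{1/e})$ for some $e$. So the shifts of $L_i$ span a finite dimensional space over this field. It is a finite extension of $\C(u,x)$, and (4) follows.
\end{proof}

\section{Limits of the integrals on root systems}
In this section we apply the theorem to the elliptic Selberg, Dixon and $A_n$ integrals of \cite{Rtrafo}. For $n\geq1$ and $m\geq0$, their integrands and balancing conditions are
\begin{align*}
&\prod_{i<j}\frac{\Gamma(t_0z_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{\prod_{r=1}^{2m+6}\Gamma(t_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})},&&t_0^{2n-2}\prod_{r\geq1}t_r=(pq)^{m+1},\\
&\prod_{i<j}\frac1{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{\prod_{r=1}^{2n+2m+4}\Gamma(t_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})},&&\prod_rt_r=(pq)^{m+1},\\
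&\prod_{i\neq j}\frac1{\Gamma(z_i/z_j)}\prod_{i=0}^n\prod_{r=1}^{n+m+2}\Gamma(t_{2r-1}z_i,t_{2r}/z_i),&&\prod_rt_r=(pq)^{m+1},
\end{align*}
with $z_0\cdots z_n=1$ in the last case. For $n=1$ all three are the integral $E_m$ of \cite{vdB}, up to normalization. We solve the balancing condition for $t_1$, and put $t_r=u_rp^{\alpha_r}$ for the other parameters, including $t_0$. Their exponents form an arbitrary rational vector $\alpha$, and their $u_r$ together with $x$ give coordinates on $U$.

\begin{corollary}
For each of these integrals, all $n$ and $m$, and every rational $\alpha$, statements (1)--(4) of Theorem \ref{thmmain} hold for a suitable $s$. The limit \eqref{eqlimit} exists and is nonzero on a dense open set of parameters. It satisfies a linear $q$-difference equation with rational coefficients in each $u_r$.
\end{corollary}
\begin{proof}
The balancing conditions give \eqref{eqbal}, so Lemma \ref{lemweyl} applies with the Weyl group. If $c$ is a circuit and $u^c$ is constant on $U$, then $t^c$ is a positive power of $pq$, so $c\cdot\alpha>0$. This gives nonresonance. Monomials in the $u_a$ which are constant on $U$ are powers of $q$.

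It remains to see that $E_v$ is not identically zero. For fixed $p$, choose parameters inside the unit disc such that $m$ pairs of them have product $pq$ and cancel. What remains is the integral with $m=0$. By \cite{Rtrafo} it is a nonzero constant times a product of elliptic gamma functions, and so it is generically nonzero.
\end{proof}

We write $F(\alpha)$ for the resulting first order behavior. The next theorem shows that, as in the tiling of \cite[Section 12]{vdB}, the space of directions is divided into regions with one formula on each.

\begin{theorem}
For each of these integrals $F$ extends to a continuous function of real $\alpha$, and
\[
F^+(\alpha)=F(\alpha)+\sum_{c\text{ a circuit}}\ \sum_{j\geq0}\min(0,c\cdot\alpha+j)^2
\]
is convex. On a bounded open set there are finitely many polynomials of degree at most $2$, such that $F$ equals one of them on each connected component of the set where their values are distinct.
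\end{theorem}
\begin{proof}
We first show that $E^+=E\prod_c(t^c;p,q)$ is holomorphic in $t$ if $p$ and $q$ are multiplicatively independent. In the proof of Lemma \ref{lemint}, take $N=0$ and expand each $1/\delta_a$ in partial fractions in $\tau y_a$. This leaves terms $1/\prod_a(1-Y_a)$ with $Y_a=\tau q^{i_a}p^{j_a}y_a$. For a circuit $c$, the expression $1-Y^c$ lies in the ideal generated by the $1-Y_a$ with $c_a>0$. So for such a term we can take $D=\prod_c(1-Y^c)$ in \eqref{eqcont}. At $\tau=1$ this divides $\prod_c(t^c;p,q)$, as required.

Fix $(u,x)$ outside the exceptional analytic sets and hyperplanes of all rational $\alpha$, such that all the limits are nonzero and $x$, $q$ are multiplicatively independent. Let $M_v(\alpha)$ be the maximum of $\log|E^+|$ on the torus where the free parameters satisfy $|t_r|=|u_r||p|^{\alpha_r}$. By Hadamard's three circles theorem $M_v$ is convex. We claim that for rational $\alpha$, and $v$ running through the factorials,
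\[
M_v(\alpha)/v^2\to-\tfrac12F^+(\alpha)\log|q|.
\]
Outside a thin set, $\log|(t^c;p,q)|=-\frac12v^2\log|q|\sum_j\min(0,c\cdot\alpha+j)^2+O(v)$. The lower bound now follows from the value at $u$. Theorem \ref{thmmain} gives the upper bound locally uniformly outside a thin set. Any point with the given $x$ is the center of a small circle, in the complex line joining it to $(u,x)$, which avoids this set. So the maximum principle extends the bound to a neighborhood of that point, and the claim follows by compactness. Thus $F^+$ is convex on the rational points, and extends to a continuous convex function.

For rational $\alpha$ we have $F(\alpha)=\fob(\zeta)$ for a critical pair, and by periodicity we may take $\zeta\in[0,1]^n$. If $\alpha$ is bounded, there are finitely many possibilities for the integers $n_a$ and the set $A_\zeta$. For each of them $\fob$ is a polynomial of degree at most $2$ in $(\alpha,\zeta)$, and $\zeta$ is a stationary point of this polynomial on the affine space $\ell_a(\zeta)=n_a$, $a\in A_\zeta$. These conditions are linear in $(\alpha,\zeta)$. Where they are solvable they have a solution which is affine in $\alpha$, and all solutions give the same value. So $F(\alpha)$ is the value of one of finitely many polynomials of degree at most $2$. By continuity this remains true for real $\alpha$, and the last statement follows.
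\end{proof}

We close with two univariate examples. For $m=0$ and $\alpha=(-\frac19,\frac29,\ldots,\frac29)$, the evaluation formula shows that $F=0$. At $\zeta=-\frac19$ we have $\fob(\zeta)=0$ and $\frac12\fob'(\zeta)=-\frac29$, so this point is not an extremum. It is critical because of the poles of $\Gamma(t_1/z)$. We take $\beta_a=-\frac29$ for that factor, $\beta_a=\frac29$ for $\Gamma(t_1z)$ and $\Gamma(pq/z^2)$, and $\beta_a=0$ otherwise. Then $u^\beta$ is a power of $q$, as it should be. The point $\zeta=0$ is critical too, with $\fob(0)=-\frac2{81}$, so not every critical value is attained.

The second example explains the factor $v^{d}$. Take $m=1$, $\alpha=(-\frac18,-\frac18,\frac54,\frac15,\ldots,\frac15)$, and restrict $U$ to $u_1=u_2$. The residues we pick up in moving the contour to the unit circle have $|\zeta|\leq\frac18$, where $\fob(\zeta)=\frac1{16}+2\zeta^2$. So those at $z=t_1^{\pm1}$ dominate. Near $z=t_1$ the integrand behaves as $z^{v/4}$ times a function with a double pole, and the residue therefore contains a factor $v$.

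\begin{thebibliography}{99}
\bibitem{Ada} C. R. Adams, \emph{On the linear ordinary $q$-difference equation}, Ann. of Math. 30 (1929), 195--205.
\bibitem{Ber} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972), 273--285.
\bibitem{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988), 464--497.
\bibitem{BG} G. D. Birkhoff and P. E. Guenther, \emph{Note on a canonical form for the linear $q$-difference system}, Proc. Nat. Acad. Sci. USA 27 (1941), 218--222.
\bibitem{vdB} F. J. van de Bult, \emph{More basic hypergeometric limits of the elliptic hypergeometric beta integral}, arXiv:1307.2458.
\bibitem{vdBR1} F. J. van de Bult and E. M. Rains, \emph{Basic hypergeometric functions as limits of elliptic hypergeometric functions}, SIGMA 5 (2009), 059.
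\bibitem{vdBR2} F. J. van de Bult and E. M. Rains, \emph{Limits of multivariate elliptic beta integrals and related bilinear forms}, arXiv:1110.1460.
\bibitem{FV} G. Felder and A. Varchenko, \emph{The elliptic gamma function and $SL(3,\Z)\ltimes\Z^3$}, Adv. Math. 156 (2000), 44--76.
\bibitem{Gad} A. Gadde, \emph{Modularity of supersymmetric partition functions}, arXiv:2004.13490.
\bibitem{Gar} S. Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. 18 (2011), no. 2, P4.
\bibitem{IN} M. Ito and M. Noumi, \emph{A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$}, arXiv:1902.10533.
\bibitem{Rlim} E. M. Rains, \emph{Limits of elliptic hypergeometric integrals}, Ramanujan J. 18 (2009), 257--306.
\bibitem{Rtrafo} E. M. Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. 171 (2010), 169--243.
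\bibitem{RS} E. M. Rains and V. P. Spiridonov, \emph{Determinants of elliptic hypergeometric integrals}, arXiv:0712.4253.
\bibitem{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.
\bibitem{Sau} J. Sauloy, \emph{La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le gradu\'e associ\'e}, arXiv:math/0210430.
\bibitem{Spi1} V. P. Spiridonov, \emph{On the elliptic beta function}, Russian Math. Surveys 56 (2001), 185--186.
\bibitem{Spi2} V. P. Spiridonov, \emph{Theta hypergeometric integrals}, arXiv:math/0303205.
\end{thebibliography}

\end{document}
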